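\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Complete group topologies with prescribed radical]{Complete group topologies with prescribed von Neumann radical, and Abelian groups without Rosenthal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A10, 43A40; Secondary 22A25, 43A60, 46B03, 54H11}

\keywords{Complete group, von Neumann radical, minimally almost periodic group, weakly almost periodic function, Rosenthal space, $T$-sequence}

\begin{abstract}
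Every subgroup $H$ of an unbounded Abelian group $G$, of any cardinality, is the von Neumann radical of a complete Hausdorff group topology on $G$. For bounded $G$ this holds whenever $H$ is the radical of some Hausdorff group topology. Moreover, the topology can be chosen so that $H$ acts trivially in every weakly continuous representation of $G$ on a Banach space not containing $\ell^1$. The same is true with ``metrizable'' in place of ``complete''. In particular, there is an infinite monothetic Polish group on which all weakly almost periodic functions, and even all tame functions, are constant. This answers negatively the question of Glasner and Megrelishvili whether every Polish group is Rosenthal representable.
\end{abstract}

\maketitle

\section{Introduction}

{\bf I. Questions and History.} The von Neumann radical $\mathbf{n}(G)$ of an Abelian topological group $G$ is the common kernel of its continuous characters. The group is minimally almost periodic (MinAP) when $\mathbf{n}(G)=G$. For an infinite Abelian group $G$ we use the notation of \cite{Ga}: $\mathcal{S}(G)$ is the set of subgroups of $G$, $\mathcal{NR}(G)$ consists of the radicals of non-discrete Hausdorff group topologies on $G$, and $\mathcal{NRC}(G)$ consists of the radicals of those among these topologies which are complete. The group $G$ is bounded if $mG=0$ for some $m\ge1$.

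\begin{itemize}
\item[] {\bf Question 1.} (Gabriyelyan \cite[Question 1]{Ga}) {\it Which subgroups of $G$ belong to $\mathcal{NR}(G)$, and which belong to $\mathcal{NRC}(G)$?}
\end{itemize}

This question contains Comfort's problem on the existence of a MinAP topology on every unbounded Abelian group. Ajtai, Havas and Koml\'os \cite{AHK} found MinAP topologies on several countable groups, and Protasov and Zelenyuk \cite{PZ} developed the method of $T$-sequences, which yields complete topologies. With this method Gabriyelyan proved the following.

\begin{itemize}
\item[] {\bf Theorem A.} \cite{Ga} {\it If $G$ is unbounded, then $\mathcal{NRC}(G)$ contains all countable subgroups of $G$.}
\end{itemize}

He also determined the bounded members of $\mathcal{NR}(G)$ for every $G$, and showed that the countable ones lie in $\mathcal{NRC}(G)$. Later Dikranjan and Shakhmatov solved Comfort's problem and the first half of Question 1.

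\begin{itemize}
\item[] {\bf Theorem B.} \cite{DS} {\it A subgroup $H$ of an infinite Abelian group $G$ belongs to $\mathcal{NR}(G)$ if and only if}
\begin{equation}\tag{$*$}
mH=0 \ \text{ for every } m\ge 1 \text{ such that } mG \text{ is finite.}
\end{equation}
\end{itemize}

Condition $(*)$ says that $H$ lies in the component of zero in the Zariski topology of $G$. It is void if $G$ is unbounded. The construction in \cite{DS} uses dense embeddings into Hartman--Mycielski groups and their powers, and Theorem B asserts nothing about completeness. To our knowledge, the second half of Question 1 has remained open for uncountable $H$, even for $H=G$.

One may ask that $H$ be invisible to more than characters. By a {\it representation} of a topological group $G$ on a Banach space $E$ we mean a homomorphism $\pi:G\to \mathrm{GL}(E)$ whose matrix coefficients $x\mapsto\varphi(\pi(x)\xi)$, $\xi\in E$, $\varphi\in E^*$, are continuous. We do not assume that $\pi$ is isometric or uniformly bounded. Banach spaces are regarded as real.

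Herer and Christensen \cite{HC} found Abelian groups with no nontrivial unitary representations. A group with no nontrivial representations at all on Hilbert spaces is called strongly exotic. Abelian examples were given by Banaszczyk \cite{Ba} and by Schneider and Solecki \cite{SS}, and recently Codenotti and Lupini \cite{CL} proved that the universal Abelian groups of Niemiec \cite{Ni} are strongly exotic. A strongly exotic Abelian group is extremely amenable, that is, it has a fixed point in every continuous action on a nonempty compact space \cite[Remark 5.7]{SS}. Extremely amenable metrics on all countable unbounded Abelian groups were obtained by Melleray and Tsankov \cite{MT}.

Less is known beyond Hilbert spaces. Megrelishvili \cite{Me1} proved that the non-Abelian group $\mathrm{Homeo}_+[0,1]$ has no nontrivial isometric representations on reflexive spaces. Equivalently, its weakly almost periodic (WAP) functions are constant. Ferri and Galindo \cite{FG} showed that WAP functions do not generate the topology of the additive group of $c_0$, although they separate its points. This leaves the following question (for background see \cite{FG,Me3}).

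\begin{itemize}
\item[] {\bf Question 2.} {\it Is there a nonzero Hausdorff Abelian group on which every WAP function is constant?}
\end{itemize}

A Banach space is a {\it Rosenthal space} if it contains no isomorphic copy of $\ell^1$. All reflexive spaces, and more generally all Asplund spaces, are Rosenthal. A group is Rosenthal representable if it embeds topologically into the linear isometry group of such a space. The group $\mathrm{Homeo}_+[0,1]$ has this property \cite{GM2}.

\begin{itemize}
\item[] {\bf Question 3.} (Glasner and Megrelishvili \cite[Question 7.10]{GM2}) {\it Are all Polish groups Rosenthal representable?}
\end{itemize}

The corresponding functions are the {\it tame} ones: bounded right uniformly continuous functions whose translates contain no $\ell^1$-sequence in the supremum norm. The closest result on Question 3 that we know is due to Ibarluc\'ia \cite{Ib}. He proved that a tame function on the isometry group $\mathrm{Iso}(\mathbb{U}_1)$ of the Urysohn sphere is constant if it is also left uniformly continuous.

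{\bf II. Main results.} We answer Questions 1--3 by one construction. Define the {\it Rosenthal radical} $\mathbf{r}(G)$ of a topological group $G$ as the common kernel of all its representations on Rosenthal spaces, and call $G$ {\it Rosenthal trivial} if $\mathbf{r}(G)=G$. A character is a representation on $\mathbb{R}^2$, so $\mathbf{r}(G)\subseteq\mathbf{n}(G)$ for Abelian $G$.

\begin{theorem}\label{t1}
Let $H$ be a subgroup of an infinite Abelian group $G$, and suppose that $(*)$ holds. Then there are non-discrete Hausdorff group topologies $\tau_0\subseteq\tau$ on $G$ such that $\tau_0$ is metrizable, $\tau$ is complete, and
\[
\mathbf{r}(G,\tau)=\mathbf{n}(G,\tau)=\mathbf{r}(G,\tau_0)=\mathbf{n}(G,\tau_0)=H .
\]
\end{theorem}

The proof uses neither Theorem A nor Theorem B. Its first consequence settles Question 1.

\begin{cor}\label{c1}
For every infinite Abelian group $G$,
\[
\mathcal{NRC}(G)=\mathcal{NR}(G)=\{H\in\mathcal{S}(G): H \text{ satisfies } (*)\}.
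\]
In particular, $\mathcal{NRC}(G)=\mathcal{S}(G)$ for every unbounded $G$.
\end{cor}

This also settles the versions for complete topologies of Questions 2, 3 and 6 of \cite{Ga}. For $H=G$ we get the following.

\begin{cor}\label{c2}
For an infinite Abelian group $G$ the following are equivalent:
\begin{enumerate}
\item for each $m\ge1$ the group $mG$ is zero or infinite;
\item $G$ has a Hausdorff MinAP group topology;
\item $G$ has a complete Hausdorff Rosenthal trivial group topology;
\item $G$ has a metrizable Rosenthal trivial group topology.
\end{enumerate}
With a topology as in {\rm(3)} or {\rm(4)}, $G$ is strongly exotic and extremely amenable, and all WAP functions and all tame functions on $G$ are constant.
\end{cor}

\begin{cor}\label{c3}
There is an infinite monothetic Polish group which is Rosenthal trivial. Hence the answer to Question 2 is positive, and the answer to Question 3 is negative.
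\end{cor}

The next corollary extends results of \cite{CL} and \cite{SS} from Hilbert spaces to Rosenthal spaces.

\begin{cor}\label{c4}
\begin{enumerate}
\item The universal groups $\mathbb{G}_r(N)$ of Niemiec, where $r\in\{1,\infty\}$ and $N\in\{0,2,3,\dots\}$, are Rosenthal trivial.
\item The group $\mathrm{Iso}(\mathbb{U}_1)$ is Rosenthal trivial, and every Hausdorff topological group embeds into a Hausdorff Rosenthal trivial group.
\end{enumerate}
\end{cor}

A sequence $\mathbf{u}$ in $G$ is a $T$-sequence if it converges to zero in some Hausdorff group topology, and then $(G,\mathbf{u})$ denotes $G$ with the finest such topology. These are the topologies behind Theorem A. Our second theorem shows that they cannot give Theorem \ref{t1} for any nonzero $H$, even when $G=\Z$.

\begin{theorem}\label{t2}
For every $T$-sequence $\mathbf{u}$ in an Abelian group $G$, the group $(G,\mathbf{u})$ has an injective isometric representation on a reflexive Banach space. In particular, $\mathbf{r}(G,\mathbf{u})=0$.
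\end{theorem}

In Remark \ref{r1} we note that in Theorem \ref{t1} one cannot in general have $\tau_0=\tau$, and that $\ell^1$ cannot be replaced by any space without the Schur property.

\section{The scheme of the proofs}\label{s2}

We write $\N=\{1,2,\dots\}$ and $G[q]=\{x\in G:qx=0\}$, so that $G[0]=G$. The direct sum of countably many cyclic groups of order $q$ is $\Z(q)^{(\omega)}$. For $X\subseteq G$, the set of sums of $n$ elements of $X$ is $(n)X$, while $nX=\{nx:x\in X\}$. A seminorm on a group is a nonnegative symmetric subadditive function vanishing at $0$. It is a norm if it vanishes only there.

{\bf 1. Two families of finite sets.} For $k\ge0$ we define a countable set $V_k$, whose points have {\it levels} $1,\dots,k$, and nonempty families $\mathcal{A}_k$, $\mathcal{B}_k$ of subsets of $V_k$. Start with $V_0=\emptyset$ and $\mathcal{A}_0=\mathcal{B}_0=\{\emptyset\}$. The set $V_{k+1}$ consists of $V_k\times\N$, where $(v,i)$ has the level of $v$, and of a new point $v_F$ of level $k+1$ for each finite $F\subseteq\N$. Put
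\[
\begin{split}
\mathcal{A}_{k+1}&=\{(a\times\{i\})\cup\{v_F\}:\ a\in\mathcal{A}_k,\ i\in F\},\\
\mathcal{B}_{k+1}&=\{(b\times\{i\})\cup\{v_F\}:\ b\in\mathcal{B}_k,\ i\notin F\}.
\end{split}
\]
Each member of $\mathcal{A}_k\cup\mathcal{B}_k$ has exactly one point of each level. Moreover,
\begin{equation}\label{e1}
|a\cap b|\le1\qquad(a\in\mathcal{A}_k,\ b\in\mathcal{B}_k).
\end{equation}
Indeed, if members of $\mathcal{A}_{k+1}$ and $\mathcal{B}_{k+1}$ share a point $v_F$, then their other points lie in different copies of $V_k$. If they do not, then \eqref{e1} for $k$ applies.

{\bf 2. Blocks.} Let $n\in\N$ and $k(n)=n^2+1$. Given elements $g$ and $e_v$ $(v\in V_{k(n)})$ of an Abelian group, write $e_a=\sum_{v\in a}e_v$ for finite $a\subseteq V_{k(n)}$. We call
\[
X=\{0\}\cup\{\pm e_v:v\in V_{k(n)}\}\cup\{\pm e_a:a\in\mathcal{A}_{k(n)}\}\cup\{\pm(e_b-g):b\in\mathcal{B}_{k(n)}\}
\]
the {\it $n$-block} with {\it target} $g$ and {\it vertices} $e_v$.

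A {\it system} with targets $(g_i)_{i\in I}$, $I\ne\emptyset$, is a family $(X_s)_{s\in S}$, where $S=I\times\N$ and $X_{(i,n)}$ is an $n$-block with target $g_i$ and nonzero vertices. For $s=(i,n)$ we write $n(s)=n$ and $g_s=g_i$. The system is {\it admissible} if, for all $y_s\in(n(s))X_s$ of which only finitely many are nonzero,
\begin{equation}\label{e2}
\sum_{s\in S}y_s=0\quad\Longrightarrow\quad y_s=0\ \text{ for every } s .
\end{equation}

{\bf 3. Construction of the topologies.} An admissible system gives a metrizable topology and a complete topology in which $X_{(i,n)}$ shrinks to zero as $n\to\infty$, for every $i$. Both come from weighted direct sums of discrete groups by factoring out a discrete subgroup. The use of such quotients to destroy representations is familiar from Banaszczyk's work \cite{Ba}.

{\bf 4. Computation of the radicals.} In these topologies the sums $e_a$ are close to $0$, and the sums $e_b$ are close to the target. We show that a functional separating these two families in a representation produces a copy of $\ell^1$. So all targets lie in the Rosenthal radical. Null sequences whose terms are a target plus a long sum of independent elements already occur in \cite{Ga}. The additional ingredient here is the pair $\mathcal{A}_k,\mathcal{B}_k$.

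The following known facts are needed only for the corollaries and for Theorem \ref{t2}.

\begin{itemize}
\item[] {\bf Theorem C.} {\it Let $f$ be a bounded continuous real function on an Abelian topological group.
\begin{enumerate}
\item {\rm\cite{Gr}} The function $f$ is WAP if and only if, for all sequences $(x_m)$ and $(y_l)$, the limits $\lim_m\lim_l f(x_m+y_l)$ and $\lim_l\lim_m f(x_m+y_l)$ are equal whenever both exist.
\item {\rm\cite{Sh,Me2}} If $f$ is WAP, it is a matrix coefficient of an isometric representation on a reflexive space.
\item {\rm\cite{GM1}} If $f$ is tame, it is a matrix coefficient of an isometric representation on a Rosenthal space.
\end{enumerate}}
\end{itemize}

Admissible systems are constructed in Section \ref{s3}, and steps 3 and 4 are carried out in Section \ref{s4}. In Section \ref{s5} we prove Theorem \ref{t1}, first for bounded and then for unbounded $H$, and deduce the corollaries. Section \ref{s6} contains the proof of Theorem \ref{t2}.

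\section{Algebraic results}\label{s3}

The first lemma says that in a short sum from a block the vertices cannot cancel unless the target does.

\begin{lemma}\label{l1}
Let $X$ be an $n$-block with target $g$ and vertices $e_v$. Every $y\in(n)X$ can be written as a finite sum
\[
y=\sum_v c_ve_v-dg,
\]
where $c_v$ and $d$ are integers of absolute value at most $n$, and $d=\sum_{v\in Z}c_v$ for some finite set $Z\subseteq V_{k(n)}$.
\end{lemma}

\begin{proof}
Write $y=\sum_i\varepsilon_ie_{a_i}+\sum_j\delta_j(e_{b_j}-g)$ with at most $n$ terms in all. Here $\varepsilon_i,\delta_j=\pm1$, each $a_i$ is a singleton or a member of $\mathcal{A}_{k(n)}$, and $b_j\in\mathcal{B}_{k(n)}$. Put
\[
c_v=\sum_{i:\,v\in a_i}\varepsilon_i+\sum_{j:\,v\in b_j}\delta_j,\qquad d=\sum_j\delta_j .
\]
By \eqref{e1}, the set $\bigcup_{i,j}(a_i\cap b_j)$ has at most $n^2<k(n)$ points, so it has no point of some level $l$. Let $Z$ be the set of points of level $l$ in $\bigcup_jb_j$. No $a_i$ meets $Z$, and each $b_j$ meets $Z$ exactly once. Hence $\sum_{v\in Z}c_v=d$.
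\end{proof}

Let $q\in\{0,2,3,\dots\}$, let $n\in\N$, and let $\kappa$ be an infinite cardinal. Call a set $D\subseteq G[q]$ {\it $(q,n,\kappa)$-large} if for every $K\subseteq G$ with $|K|<\kappa$ there is $e\in D$ such that
\[
ce\notin K\quad\text{for all } c\in\Z\setminus q\Z \text{ with } |c|\le n .
\]

\begin{lemma}\label{l2}
\begin{enumerate}
\item If $|n!\,D|\ge\kappa$, then $D$ is $(0,n,\kappa)$-large.
\item If $q\ge2$ and $D\subseteq G[q]$ contains an infinite independent set of elements of order $q$, then $D$ is $(q,n,\aleph_0)$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the condition fails for $K$, then $n!\,D\subseteq\bigcup_{0<|c|\le n}(n!/c)K$. This union has fewer than $\kappa$ elements.

(2) The cyclic groups generated by the independent elements meet pairwise in $0$. If $K$ is finite, one of them, say $\langle e\rangle$, misses $K\setminus\{0\}$. Also $ce\neq0$ for $c\notin q\Z$.
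\end{proof}

\begin{pro}\label{p1}
Let $(g_i)_{i\in I}$ be a family in $G[q]$ with $1\le|I|\le\kappa$, and let $D_n$ be a $(q,n,\kappa)$-large subset of $G$ for each $n\in\N$. Then $G$ has an admissible system with targets $(g_i)_{i\in I}$ whose $n$-blocks have their vertices in $D_n$.
\end{pro}

\begin{proof}
Let $S=I\times\N$ and $\Theta=\{(s,v):s\in S,\ v\in V_{k(n(s))}\}$. For $t=(s,v)$ put $n(t)=n(s)$. Since $|\Theta|\le\kappa$, we can well-order $\Theta$ so that each element has fewer than $\kappa$ predecessors. Let
\[
S_t=\{s\in S:\ (s,v)\le t\text{ for some }v\}.
\]
We choose the vertices $e_t$ by recursion. Let $K_t$ be the set of all finite sums
\[
\sum_{t'<t}c_{t'}e_{t'}+\sum_{s\in S_t}d_sg_s\qquad(c_{t'},d_s\in\Z,\ |c_{t'}|\le n(t'),\ |d_s|\le n(s)).
\]
If $t$ has finitely many predecessors, then $K_t$ is finite. Otherwise $|K_t|$ is at most the number of predecessors. So $|K_t|<\kappa$, and there is $e_t\in D_{n(t)}$ with
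\begin{equation}\label{e3}
ce_t\notin K_t\quad\text{for all } c\in\Z\setminus q\Z \text{ with } |c|\le n(t).
\end{equation}
In particular $e_t\ne0$. Let $X_s$ be the $n(s)$-block with target $g_s$ and vertices $e_{(s,v)}$.

Suppose that $\sum_sy_s=0$ as in \eqref{e2}. Write $y_s=\sum_vc_{(s,v)}e_{(s,v)}-d_sg_s$ by Lemma \ref{l1}, with all coefficients zero when $y_s=0$. By that lemma, if $c_{(s,v)}\in q\Z$ for all $v$, then $d_s\in q\Z$, and hence $d_sg_s=0$ and $y_s=0$. So it suffices to show that all $c_t$ lie in $q\Z$.

Otherwise let $t$ be the largest of the finitely many indices with $c_t\notin q\Z$. Then $c_{t'}e_{t'}=0$ for $t'>t$. If $s\notin S_t$, then all the pairs $(s,v)$ exceed $t$, and so $d_sg_s=0$. Therefore
\[
c_te_t=-\sum_{t'<t}c_{t'}e_{t'}+\sum_{s\in S_t}d_sg_s\in K_t ,
\]
contrary to \eqref{e3}.
\end{proof}

Call a group {\it standard} if it is a direct sum, possibly empty, of groups of the form $\Z(q)^{(\omega)}$ with $q\ge2$.

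\begin{lemma}\label{l3}
Let $Y=L\oplus B$, where $B$ is standard. Every admissible system in $L$ can be enlarged to an admissible system in $Y$ by adding blocks which lie in $B$ and whose targets generate $B$.
\end{lemma}

\begin{proof}
By Lemma \ref{l2}(2) and Proposition \ref{p1}, each summand $\Z(q)^{(\omega)}$ of $B$ has an admissible system having all its elements as targets. Add all these systems to the given one. Condition \eqref{e2} follows by projecting to the summands.
\end{proof}

The last lemma takes the place of the structure theorems of \cite{Ga}. We use the Pr\"ufer--Baer theorem: a bounded Abelian group is a direct sum of cyclic groups of prime power order.

\begin{lemma}\label{l4}
Let $C$ be an infinite subgroup and $B$ a bounded subgroup of an Abelian group. Then $B=B_0\oplus B_1$, where $|B_0|\le|C|$, $B_1$ is standard, and $(C+B_0)\cap B_1=0$.
\end{lemma}

\begin{proof}
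Write $B=\bigoplus_{j\in J}\langle z_j\rangle$ with $z_j\ne0$. Choose $J_0\subseteq J$ with $|J_0|\le|C|$ and $C\cap B\subseteq\bigoplus_{j\in J_0}\langle z_j\rangle$. The $z_j$ have only finitely many different orders. So, after adding finitely many indices to $J_0$, every order which occurs outside $J_0$ occurs there infinitely often. Let $B_0$ and $B_1$ be the sums over $J_0$ and $J\setminus J_0$. Then $B_1$ is standard. If $c+b_0=b_1$ with $c\in C$ and $b_i\in B_i$, then $c\in C\cap B\subseteq B_0$, and so $b_1=0$.
\end{proof}

\section{Topological results}\label{s4}

A sequence of sets $X_n$ {\it tends to zero} if every neighborhood of zero contains $X_n$ for all large $n$.

\begin{pro}\label{p2}
Let $(X_s)_{s\in S}$, $S=I\times\N$, be an admissible system in $G$. There are non-discrete Hausdorff group topologies $\tau_0\subseteq\tau$ on $G$, with $\tau_0$ metrizable and $\tau$ complete, both of which have the following properties.
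\begin{enumerate}
\item For each $i\in I$, the sequence $(X_{(i,n)})_{n\in\N}$ tends to zero.
\item Every subgroup $Y$ containing all the blocks is open.
\item If $\rho$ is a seminorm on such a subgroup $Y$, and $\rho\le1/n(s)$ on $X_s$ for all $s$, then $\rho$ is continuous.
\end{enumerate}
\end{pro}

\begin{proof}
{\it Step 1. The topologies.} Let $|\cdot|_s$ be the word length on $\langle X_s\rangle$ with respect to $X_s$. Form the external direct sum $P=\bigoplus_{s\in S}\langle X_s\rangle$, and define $\sigma:P\to G$ by $\sigma(y)=\sum_sy_s$. Put $w_0(s)=1/n(s)$. Let $W$ be the set of functions $w:S\to(0,\infty)$ such that
\[
w\ge w_0\quad\text{and}\quad\lim_{n\to\infty}w(i,n)=0\ \text{ for each } i\in I .
\]
For $w\in W$ and $\varepsilon>0$ put
\[
\|y\|_w=\sum_sw(s)|y_s|_s\quad(y\in P),\qquad U(w,\varepsilon)=\{\sigma(y):\|y\|_w<\varepsilon\}.
\]
Each $\|\cdot\|_w$ is a norm, and $W$ is closed under finite maxima. Hence the sets $U(w,\varepsilon)$ form a base at zero of a group topology $\tau$ on $G$. The sets $U(w_0,\varepsilon)$ form a base at zero of a first countable group topology $\tau_0\subseteq\tau$.

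We have $X_s\subseteq U(w,\varepsilon)$ when $w(s)<\varepsilon$. This gives (1) and shows that the topologies are not discrete. Property (2) is clear, and (3) follows from $\rho(\sigma(y))\le\|y\|_{w_0}$.

{\it Step 2. Separation.} If $\|y\|_{w_0}\le1$, then $y_s\in(n(s))X_s$ for all $s$. So for such $y$ the equality $\sigma(y)=0$ implies $y=0$, by \eqref{e2}. Applying this to differences, we obtain, for $w\in W$ and $\varepsilon\le1/2$,
\begin{equation}\label{e4}
\|y\|_{w_0}\le\tfrac12\ \text{ and }\ \sigma(y)\in U(w,\varepsilon)\quad\Longrightarrow\quad\|y\|_w<\varepsilon .
\end{equation}
It follows that $\bigcap_{\varepsilon}U(w_0,\varepsilon)=\{0\}$. Thus both topologies are Hausdorff, and $\tau_0$ is metrizable by the Birkhoff--Kakutani theorem.

{\it Step 3. Completeness.} Let $(x_\alpha)$ be a $\tau$-Cauchy net. After passing to a tail and translating, we may assume that $x_\alpha=\sigma(y^\alpha)$ with $\|y^\alpha\|_{w_0}<1/4$. By \eqref{e4}, the net $(y^\alpha)$ is Cauchy in every norm $\|\cdot\|_w$. Word lengths are integers, so each coordinate $y^\alpha_s$ is eventually equal to some $y_s\in\langle X_s\rangle$.

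Fix $w\in W$ and $\varepsilon>0$, and choose $\alpha_0$ with $\|y^\alpha-y^\beta\|_w\le\varepsilon$ for $\alpha,\beta\ge\alpha_0$. Passing to the limit in $\beta$ on each finite set of coordinates gives
\begin{equation}\label{e5}
\sum_sw(s)|y^\alpha_s-y_s|_s\le\varepsilon\qquad(\alpha\ge\alpha_0).
\end{equation}
Let $S'=\{s:y_s\ne0\}$. Since $y^{\alpha_0}$ has finite support, \eqref{e5} shows that $\sum_{s\in S'}w(s)<\infty$. This holds for every $w\in W$.

Suppose that $S'$ contains distinct elements $s_1,s_2,\dots$. Put $w(s_j)=w_0(s_j)+1/j$, and $w=w_0$ elsewhere. Then $w\in W$ and $\sum_{s\in S'}w(s)=\infty$, a contradiction. So $S'$ is finite and $y=(y_s)\in P$. By \eqref{e5}, $x_\alpha\to\sigma(y)$ in $\tau$.
\end{proof}

We turn to representations. The final estimate in the next proof is Rosenthal's estimate for independent sequences \cite{Ro}.

\begin{lemma}\label{l5}
Let $(T_v)_{v\in V_k}$ be commuting operators on a Rosenthal space $E$, with $\|T_v\|\le M$ for some $M\geq 1$ and all $v$. Put $T_a=\prod_{v\in a}T_v$. Then for every $\xi\in E$ the sets
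\[
\conv\{T_a\xi:a\in\mathcal{A}_k\}\quad\text{and}\quad\conv\{T_b\xi:b\in\mathcal{B}_k\}
\]
are at distance zero.
\end{lemma}

\begin{proof}
For $k=0$ both sets are $\{\xi\}$. Assume the lemma for $k$, and suppose that for $k+1$ the distance is $d>0$. By the Hahn--Banach theorem there are $\varphi\in E^*$ of norm one and $c\in\mathbb{R}$ such that
\[
\varphi(T_a\xi)\ge c+d\quad(a\in\mathcal{A}_{k+1}),\qquad\varphi(T_b\xi)\le c\quad(b\in\mathcal{B}_{k+1}).
\]
For each $i\in\N$, apply the inductive hypothesis to the operators $T_{(v,i)}$, $v\in V_k$. We obtain
\[
\xi_i\in\conv\{T_{a\times\{i\}}\xi:a\in\mathcal{A}_k\},\qquad\eta_i\in\conv\{T_{b\times\{i\}}\xi:b\in\mathcal{B}_k\}
\]
with $\|\xi_i-\eta_i\|\le d/(2M)$. For finite $F\subseteq\N$ put $\varphi_F=\varphi\circ T_{v_F}$, so that $\|\varphi_F\|\le M$. By the definition of $\mathcal{A}_{k+1}$ and $\mathcal{B}_{k+1}$,
\[
\varphi_F(\xi_i)\ge c+d\quad(i\in F),\qquad\varphi_F(\xi_i)\le\varphi_F(\eta_i)+\frac d2\le c+\frac d2\quad(i\notin F).
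\]
Given real $\lambda_1,\dots,\lambda_m$, let $F=\{i:\lambda_i>0\}$ and $F'=\{i:\lambda_i<0\}$. Then
\[
2M\Bigl\|\sum_i\lambda_i\xi_i\Bigr\|\ge(\varphi_F-\varphi_{F'})\Bigl(\sum_i\lambda_i\xi_i\Bigr)\ge\frac d2\sum_i|\lambda_i| .
\]
Since also $\|\xi_i\|\le M^k\|\xi\|$, the sequence $(\xi_i)$ is equivalent to the unit vector basis of $\ell^1$. This is impossible in $E$.
\end{proof}

\begin{pro}\label{p3}
Let $G$ be an Abelian topological group and $g\in G$. If there are $n$-blocks $X_n$ $(n\in\N)$ with target $g$ which tend to zero, then $g\in\mathbf{r}(G)$.
\end{pro}

\begin{proof}
Let $\pi$ be a representation of $G$ on a Rosenthal space $E$. We claim that $\sup_{x\in X_n}\|\pi(x)\|<\infty$ for all large $n$. Otherwise there are $n_1<n_2<\cdots$ and $x_j\in X_{n_j}$ with $\|\pi(x_j)\|\ge j$. But $x_j\to0$, so $\pi(x_j)\xi\to\xi$ weakly for every $\xi\in E$. This contradicts the uniform boundedness principle.

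Fix $\xi\in E$, $\varphi\in E^*$ and $\varepsilon>0$, and put $f(x)=\varphi(\pi(x)\xi)$. Choose $n$ so large that $\pi$ is bounded on $X_n$ and
\[
|f(x)-f(0)|\le\varepsilon,\qquad|f(g+x)-f(g)|\le\varepsilon\qquad(x\in X_n).
\]
Let $e_v$ be the vertices of $X_n$. They belong to $X_n$, so the commuting operators $T_v=\pi(e_v)$ are uniformly bounded. For $a\in\mathcal{A}_{k(n)}$ and $b\in\mathcal{B}_{k(n)}$ the elements $e_a$ and $e_b-g$ belong to $X_n$, and hence
\[
|\varphi(T_a\xi)-f(0)|\le\varepsilon,\qquad|\varphi(T_b\xi)-f(g)|\le\varepsilon .
\]
These inequalities pass to convex hulls, so $|f(g)-f(0)|\le2\varepsilon$ by Lemma \ref{l5}. As $\varepsilon$, $\xi$ and $\varphi$ were arbitrary, $\pi(g)$ is the identity.
\end{proof}

\section{The bounded and the unbounded cases}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
In each case we construct an admissible system in $G$ whose targets generate $H$, and take the topologies $\tau_0$ and $\tau$ of Proposition \ref{p2}. For either topology, Proposition \ref{p3} gives $H\subseteq\mathbf{r}(G)\subseteq\mathbf{n}(G)$. It then remains to check that $\mathbf{n}(G)\subseteq H$.

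{\it Case 1. $H$ is bounded.} We first choose a number $q$ with $qH=0$ and a countably infinite subgroup $C$ of $G$. If $G$ is unbounded, let $q=0$ and let $C$ be any countable unbounded subgroup. If $G$ is bounded, decompose it into nonzero cyclic groups of prime power order, and let $q\ge2$ be the least common multiple of the orders which occur infinitely often. Then $G$ has a subgroup $C\cong\Z(q)^{(\omega)}$. Also $qG$ is finite, so $qH=0$ by $(*)$.

Apply Lemma \ref{l4} to $C$ and $B=H$. We get $H=B_0\oplus B_1$, a countable group $L=C+B_0$, and a subgroup $Y=L\oplus B_1$ of $G$. The group $Y/H\cong L/B_0$ is countable, so countably many characters separate its points. Thus there is a homomorphism $\theta:Y\to\T^{\N}$ with kernel $H$. Fix an invariant metric on the compact group $\T^{\N}$, and let $\rho(x)$ be the distance from $\theta(x)$ to the identity. Then $\rho$ is a totally bounded seminorm on $Y$ which vanishes exactly on $H$. Put
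\[
D_n=\Bigl\{e\in L[q]:\ \rho(e)\le\frac1{n\,k(n)}\Bigr\}.
\]

We claim that $D_n$ is $(q,n,\aleph_0)$-large. If $q=0$, then finitely many translates of $D_n$ cover $L$. Since $L$ is unbounded, $n!\,L$ is infinite. Hence $n!\,D_n$ is infinite, and Lemma \ref{l2}(1) applies. If $q\ge2$, take an independent sequence $(z_j)$ of elements of order $q$ in $C$. Passing to a subsequence, we may assume that it is $\rho$-Cauchy. The elements $z_{2j}-z_{2j+1}$ are independent, have order $q$, and lie in $D_n$ for large $j$. So Lemma \ref{l2}(2) applies.

By Proposition \ref{p1}, $L$ has an admissible system whose targets are the elements of $B_0$ and whose $n$-blocks have their vertices in $D_n$. Enlarge it by Lemma \ref{l3} to an admissible system in $Y$ whose targets generate $H$. The targets and the added blocks lie in $H$, so $\rho\le1/n$ on every $n$-block. By Proposition \ref{p2}, $Y$ is open and $\theta$ is continuous.

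Let $x\in G\setminus H$. If $x\notin Y$, some character of the discrete group $G/Y$ is nontrivial at $x+Y$. If $x\in Y$, some coordinate of $\theta$ is nontrivial at $x$. This coordinate extends to a character of $G$ because $\T$ is divisible, and the extension is continuous because $Y$ is open. In both cases $x\notin\mathbf{n}(G)$.

{\it Case 2. $H$ is unbounded.} Choose $m\ge1$ for which $\kappa=|mH|$ is least. This cardinal, the divisible weight of \cite{DG}, is infinite. Choose a subgroup $C\subseteq H$ with $|C|=\kappa$ and $mC=mH$. Then $H=C+H[m]$. Lemma \ref{l4}, applied to $C$ and $B=H[m]$, gives
\[
H=L\oplus B_1,\quad\text{where } C\subseteq L,\ \ |L|=\kappa,\ \text{ and } B_1\text{ is standard}.
\]
For every $n$ we have $|n!\,L|\ge|n!\,mC|=|n!\,mH|\ge\kappa$. So $L$ is $(0,n,\kappa)$-large by Lemma \ref{l2}(1). By Proposition \ref{p1}, $L$ has an admissible system having all elements of $L$ as targets. Lemma \ref{l3} enlarges it to an admissible system in $H$ whose targets generate $H$. By Proposition \ref{p2}(2), $H$ is open in $G$. The characters of the discrete group $G/H$ separate its points, so $\mathbf{n}(G)\subseteq H$.
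\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By Theorem \ref{t1}, only the necessity of $(*)$ is left. It is part of Theorem B, and we recall the argument, which goes back to Remus (see \cite{Ga,DS}). If $mG$ is finite, then in any Hausdorff group topology $G[m]$ is closed and of finite index. So it is open, and $\mathbf{n}(G)\subseteq G[m]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Condition (1) is $(*)$ for $H=G$. So (1) implies (3) and (4) by Theorem \ref{t1}. Each of these implies (2), and (2) implies (1) by Corollary \ref{c1}. A Rosenthal trivial group is strongly exotic, since Hilbert spaces are Rosenthal. If it is Abelian, it is therefore extremely amenable \cite[Remark 5.7]{SS}. The assertion on functions follows from Theorem C.
\end{proof}

Directly from the definition, $\mathbf{r}(G)$ is a closed normal subgroup of $G$, and
\begin{equation}\label{e6}
h(\mathbf{r}(G))\subseteq\mathbf{r}(G')\quad\text{for every continuous homomorphism } h:G\to G'.
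\end{equation}

\begin{proof}[Proof of Corollary \ref{c3}]
Give $\Z$ a metrizable Rosenthal trivial group topology, and let $R$ be its completion. This is an infinite monothetic Polish group. By \eqref{e6}, the closed subgroup $\mathbf{r}(R)$ contains $\Z$, and so equals $R$. By Theorem C, all WAP functions and all tame functions on $R$ are constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
(1) We follow the approach of \cite{CL}, with our groups in place of the $L^0$-groups used there. Two properties of $\mathbb{G}_r(N)$ are needed \cite[Theorems 1.1 and 1.2]{Ni}. Its torsion elements are dense. Further, if $A$ is a separable Abelian group with a norm bounded by $1$ and $NA=0$, then every homomorphism from a finite subgroup of $A$ to $\mathbb{G}_r(N)$ extends to a continuous homomorphism on $A$.

Let $x\in\mathbb{G}_r(N)$ have finite order $q\ge2$; then $q$ divides $N$. By Corollary \ref{c2}, $A=\Z(q)^{(\omega)}$ has a Rosenthal trivial topology given by a norm bounded by $1$. By the extension property, $x$ lies in the image of a continuous homomorphism from $A$. So $x\in\mathbf{r}(\mathbb{G}_r(N))$ by \eqref{e6}, and the assertion follows by density.

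(2) Uspenskij \cite{Us} proved that $\mathrm{Iso}(\mathbb{U}_1)$ is topologically simple and contains every Polish group, and that every Hausdorff group embeds into a topologically simple Hausdorff group. By \eqref{e6}, a topologically simple group containing the group $R$ of Corollary \ref{c3} is Rosenthal trivial. This applies to $\mathrm{Iso}(\mathbb{U}_1)$ and, for any Hausdorff group $G$, to a topologically simple group containing $G\times R$.
\end{proof}

\begin{rem}\label{r1}
(a) One cannot in general take $\tau_0=\tau$ in Theorem \ref{t1}. By Baire's theorem, a complete metrizable group topology on a countable group is discrete.

(b) Let $g$ be a nonzero element of any Hausdorff Abelian group $G$, and choose a continuous seminorm $\rho$ with $\rho(g)>0$. Equip $G/\rho^{-1}(0)$ with the metric $\rho(x-y)^{1/2}$. Translations define a strongly continuous isometric representation of $G$ on the Lipschitz-free space over this metric space, and $g$ acts nontrivially. By a theorem of Kalton \cite{Ka}, the Lipschitz-free space over the square root of any metric has the Schur property. Thus Theorem \ref{t1} fails for every $H\ne0$ if, in the definition of $\mathbf{r}$, the space $\ell^1$ is replaced by a space without the Schur property, such as $c_0$, $L^1[0,1]$, or $\ell^p$ with $p>1$.
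\end{rem}

\section{The case of $T$-sequences}\label{s6}

We construct a continuous norm which is stable in the sense of Krivine and Maurey \cite{KM}, and obtain a WAP function from it.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\mathbf{u}=(u_n)_{n\in\N}$. The subgroup $C=\langle\mathbf{u}\rangle$ is open in $(G,\mathbf{u})$. Being countable and Hausdorff, it has a continuous norm $\rho\le1$.

{\it Step 1. A norm.} We shall choose integers $1=N_0<N_1<\cdots$. The {\it letters} of {\it rank} $j$ are the symbols $\pm u_n$ with $N_{j-1}\le n<N_j$, and each of them has {\it cost} $1/j$. A {\it word} is a finite unordered list of letters, possibly with repetitions. Its cost is the sum of their costs, and its {\it value} is their sum in $C$.

Put $N_1=2$. Given $N_1,\dots,N_j$, let $F_j$ be the finite set of values of words of cost at most $j$ with all ranks at most $j$. Let
\[
\delta_j=\min\bigl(\{1\}\cup\{\rho(x):0\ne x\in F_j\}\bigr),
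\]
and choose $N_{j+1}>N_j$ so that $\rho(u_n)\le\delta_j/(j+2)^2$ for $n\ge N_{j+1}$.

The numbers $\delta_j$ do not increase. So on a letter of rank $l\ge j+2$ the norm $\rho$ is at most $\delta_{l-2}/l^2\le\delta_j/((j+2)l)$. Consequently, if $z$ is the value of a word of cost at most $j$ with all ranks at least $j+2$, then $\rho(z)<\delta_j$. For such $z$,
\begin{equation}\label{e7}
z\in F_j\quad\Longrightarrow\quad z=0 .
\end{equation}

Let $\|x\|$ be the infimum of the costs of the words with value $x\in C$. On each letter $\rho$ is at most twice the cost. Hence $\rho\le2\|\cdot\|$, and $\|\cdot\|$ is a norm. Since $\|u_n\|\to0$, this norm is continuous in $(G,\mathbf{u})$.

{\it Step 2. Additivity.} Call a sequence $(z_m)$ {\it escaping} if its terms are the values of words of bounded cost whose least ranks tend to infinity. (The empty word has least rank $\infty$.) We claim that then, for every $x\in C$,
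\begin{equation}\label{e8}
\|x+z_m\|=\|x\|+\|z_m\|\quad\text{for all large } m .
\end{equation}
Fix a word for $x$, and let $M$ bound its cost and the costs of the words for the $z_m$. Choose an integer $j_0\ge\max\{1,3M\}$ which bounds the ranks in the word for $x$, and then $j_1$ with $\sum_{j_0<l\le j_1}1/l>2M$. Let $m$ be so large that all ranks in the word for $z_m$ exceed $j_1$.

To compute $\|x+z_m\|$ it suffices to consider words of cost at most $2M$. Such a word for $x+z_m$ omits some rank $j+1$ with $j_0\le j<j_1$. Let $p$ and $p'$ be the values of its parts of ranks at most $j$ and at least $j+2$. Then $z_m-p'=p-x\in F_j$, and $z_m-p'$ is the value of a word of cost at most $3M\le j$ with all ranks at least $j+2$. By \eqref{e7}, $p=x$ and $p'=z_m$. So the word costs at least $\|x\|+\|z_m\|$. Together with the triangle inequality, this proves \eqref{e8}.

{\it Step 3. Double limits.} Let $(x_m)$ and $(y_l)$ be bounded sequences in $(C,\|\cdot\|)$ for which both iterated limits of $\|x_m+y_l\|$ exist. We show that these limits are equal. Passing to subsequences does not change them.

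Choose words of bounded cost for the $x_m$. For each $j$ there are only finitely many possible parts of rank $j$. By a diagonal argument we may assume that the part of rank $j$ of the word for $x_m$ is the same word $\omega_j$ for all $m\ge j$. The costs of the $\omega_j$ have a finite sum. Given $\varepsilon>0$, choose $J$ so that the sum over $j>J$ is less than $\varepsilon$. Let $x$ be the sum of the values of $\omega_1,\dots,\omega_J$, and let $z_m$ be the value of the part of ranks greater than $m$ in the word for $x_m$. Then $(z_m)$ is escaping, and $\|x_m-x-z_m\|<\varepsilon$ for $m\ge J$.

In the same way we may assume that $\|y_l-y-z'_l\|<\varepsilon$ for large $l$, where $y\in C$ and $(z'_l)$ is escaping. We may also assume that $\|z_m\|\to\alpha$ and $\|z'_l\|\to\beta$. By \eqref{e8}, both iterated limits of $\|x+y+z_m+z'_l\|$ equal $\|x+y\|+\alpha+\beta$. So the iterated limits of $\|x_m+y_l\|$ differ by at most $4\varepsilon$, and hence coincide.

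{\it Step 4. The representation.} Put $f(x)=e^{-\|x\|}$ on $C$, and $f=0$ on $G\setminus C$. This function is bounded and continuous on $(G,\mathbf{u})$. Suppose that both iterated limits of $f(x_m+y_l)$ exist and that one of them is nonzero, say $\lim_m\lim_lf(x_m+y_l)>0$. After discarding finitely many $m$, there is $M$ such that, for each $m$ and all sufficiently large $l$, we have $x_m+y_l\in C$ and $\|x_m+y_l\|\le M$. Replace $x_m$ by $x_m-x_1$ and $y_l$ by $y_l+x_1$, and discard finitely many $l$. Both sequences are now bounded in $C$, so the two limits agree by Step 3.

By Theorem C, $f$ is WAP and is a matrix coefficient of an isometric representation on a reflexive space. Since $f(x)<f(0)$ for $x\ne0$, this representation is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} M. Ajtai, I. Havas and J. Koml\'os, {\it Every group admits a bad topology}, Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 21--34.

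\bibitem{Ba} W. Banaszczyk, {\it On the existence of exotic Banach--Lie groups}, Math. Ann. {\bf 264} (1983), 485--493.

\bibitem{CL} A. Codenotti and M. Lupini, {\it The universal valued Abelian groups of Niemiec are L\'evy, strongly exotic, extremely amenable, and $\mathbb{G}_r(0)$ is generically monothetic}, arXiv:2609.25151.

\bibitem{DG} D. Dikranjan and A. Giordano Bruno, {\it $w$-Divisible groups}, Topology Appl. {\bf 155} (2008), 252--272.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, {\it Final solution of Protasov--Comfort's problem on minimally almost periodic group topologies}, arXiv:1410.3313.

\bibitem{FG} S. Ferri and J. Galindo, {\it Embedding a topological group into its WAP-compactification}, Studia Math. {\bf 193} (2009), 99--108.

\bibitem{Ga} S.S. Gabriyelyan, {\it Minimally almost periodic group topology on infinite countable Abelian groups: A solution to Comfort's problem}, arXiv:1002.1468.

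\bibitem{GM1} E. Glasner and M. Megrelishvili, {\it Representations of dynamical systems on Banach spaces not containing $l_1$}, Trans. Amer. Math. Soc. {\bf 364} (2012), 6395--6424.

\bibitem{GM2} E. Glasner and M. Megrelishvili, {\it Banach representations and affine compactifications of dynamical systems}, Asymptotic Geometric Analysis, Fields Inst. Commun. {\bf 68}, Springer, 2013; arXiv:1204.0432.

\bibitem{Gr} A. Grothendieck, {\it Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. {\bf 74} (1952), 168--186.

\bibitem{HC} W. Herer and J.P.R. Christensen, {\it On the existence of pathological submeasures and the construction of exotic topological groups}, Math. Ann. {\bf 213} (1975), 203--210.

\bibitem{Ib} T. Ibarluc\'ia, {\it The dynamical hierarchy for Roelcke precompact Polish groups}, Israel J. Math. {\bf 215} (2016), 965--1009.

\bibitem{Ka} N.J. Kalton, {\it Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. {\bf 55} (2004), 171--217.

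\bibitem{KM} J.-L. Krivine and B. Maurey, {\it Espaces de Banach stables}, Israel J. Math. {\bf 39} (1981), 273--295.

\bibitem{Me1} M. Megrelishvili, {\it Every semitopological semigroup compactification of the group $H_+[0,1]$ is trivial}, Semigroup Forum {\bf 63} (2001), 357--370.

\bibitem{Me2} M. Megrelishvili, {\it Fragmentability and representations of flows}, Topology Proc. {\bf 27} (2003), 497--544.

\bibitem{Me3} M. Megrelishvili, {\it Topological transformation groups: selected topics}, Open Problems in Topology II, Elsevier, 2007.

\bibitem{MT} J. Melleray and T. Tsankov, {\it Generic representations of abelian groups and extreme amenability}, Israel J. Math. {\bf 198} (2013), 129--167.

\bibitem{Ni} P. Niemiec, {\it Universal valued Abelian groups}, Adv. Math. {\bf 235} (2013), 398--449.

\bibitem{PZ} I.V. Protasov and E.G. Zelenyuk, {\it Topologies on groups determined by sequences}, VNTL, L'viv, 1999.

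\bibitem{Ro} H.P. Rosenthal, {\it A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. {\bf 71} (1974), 2411--2413.

\bibitem{SS} F.M. Schneider and S. Solecki, {\it Groups without unitary representations, submeasures, and the escape property}, arXiv:2402.11388.

\bibitem{Sh} A.I. Shtern, {\it Compact semitopological semigroups and reflexive representability of topological groups}, Russian J. Math. Phys. {\bf 2} (1994), 131--132.

\bibitem{Us} V.V. Uspenskij, {\it On subgroups of minimal topological groups}, Topology Appl. {\bf 155} (2008), 1580--1606.

\end{thebibliography}

\end{document}
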